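\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\boldsymbol{D}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\bsd}{bsd}
\DeclareMathOperator{\bst}{bst}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\fin}{fin}

\begin{document}

\begin{center}
{\Large\bf Border Strip Decompositions of a\\[4pt] Skew Partition Beyond the Rank}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $\lm$ be a nonempty skew shape. A \emph{border strip decomposition} of $\lm$ is a way of cutting its diagram into border strips, i.e., into connected skew shapes containing no $2\times2$ block. Unexplained notation follows \cite{ec2}. Stanley \cite[Prop.~2.2]{rank} showed that the fewest strips that suffice is the number $r=\rk(\lm)$ of Nazarov and Tarasov \cite{nt}, and he found the structure of the decompositions with exactly $r$ strips. There are $\is(\lm)^2$ of them, where $\is(\lm)$ counts certain collections of intervals called interval sets. His main theorem \cite[Thm.~4.10]{rank}, in the Latin square form given after its proof, explains the square: the minimal decompositions fall into $\is(\lm)$ families, each of which realizes every interval set once.

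We extend this theorem to decompositions with any number of strips. Record a strip with contents $u,u+1,\dots,v-1$ by the pair $(u,v)$, and let $\I(\D)$ be the multiset of pairs coming from a decomposition $\D$. Let $\I$ be such a multiset, with $m_{uv}$ copies of $(u,v)$, and put $b_v=\sum_u m_{uv}$. In Section~\ref{sec:main} we construct families which together cover all decompositions of $\lm$, and each of which realizes every $\I$ exactly $\prod b_v!/\prod m_{uv}!$ times (Theorem~\ref{thm:main} and Corollary~\ref{cor:rows}). The minimal members of such a family form one of Stanley's families. Averaging gives
\begin{equation}\label{eq:mass}
\sum_{\D\,:\,\I(\D)=\I}\frac{1}{g(\D)}=\frac{\prod_v b_v!}{\prod_{u<v}m_{uv}!},
\end{equation}
where $g(\D)$, an explicit product, is the number of decompositions whose strips begin at the same squares as those of $\D$. In Section~\ref{sec:unw} we determine when equidistribution holds without the weights $1/g(\D)$. It always holds for $r+1$ strips. It holds for $r+2$ strips if and only if any three consecutive diagonals contain at most five squares in all.

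The last two sections, which are independent of the others, remove minimality from two results on characters. Stanley \cite[Cor.~5.3]{rank} proved that $\chi^{\lm}(\nu)$ is divisible by $m_1(\nu)!\,m_2(\nu)!\cdots$ when $\nu$ has $r$ parts. Theorem~\ref{thm:div} gives, for any number of parts, the largest divisor that depends only on $r$ and the list of multiplicities. Clifford and Stanley \cite{cs} found a basis for the span of the lowest terms of the Schur functions in the power sums. Theorem~\ref{thm:trunc} extends this to truncation at any degree, and implies their conjecture on 2-bottom Schur functions (Corollary~\ref{cor:cs}). The zrank problem of \cite{rank} was solved by Chen and Yang \cite{cy} and will not concern us.

\section{Snakes and interval systems.}

The \emph{content} of the square in row $x$ and column $y$ is $y-x$. Let $\Delta_i$ be the diagonal of $\lm$ consisting of its squares of content $i$, and let $\delta_i=\#\Delta_i$. The squares of the plane of content $i-1$ or $i$ form an infinite zigzag path, which is a chain in the componentwise order. A skew shape is convex in this order, so
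\[ S_i=\Delta_{i-1}\cup\Delta_i \]
is a path, possibly empty, alternating between the two diagonals. These paths are the \emph{snakes} of \cite[\S4]{rank}. Their edges are called \emph{links}, and the length $\ell(S)$ of a nonempty path $S$ is its number of links. We call $S_i$ \emph{left}, \emph{right}, or \emph{balanced} according as $\delta_i-\delta_{i-1}$ is $1$, $-1$, or $0$; these are the letters $L,R,O$ of Stanley's snake sequence. There are $r$ left snakes and $r$ right snakes \cite[Prop.~4.3]{rank}.

A \emph{matching} of a snake is a set of pairwise disjoint links. A border strip is a sequence of squares of consecutive increasing contents, each adjacent to the next. It therefore has an \emph{initial} and a \emph{final} square, and we have the following fact \cite[Lemma~4.1]{rank}.

\begin{lemma}\label{lem:match}
Let $M_i(\D)$ be the set of links of $S_i$ that lie within a strip of $\D$. Then $\D\mapsto(M_i(\D))_{i\in\mathbb Z}$ is a bijection from border strip decompositions of $\lm$ to choices of one matching of each snake.
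\end{lemma}

For a matching $M$ of $S_i$, let $\init(M)$ be the set of squares of $\Delta_i$ not covered by $M$, and $\fin(M)$ the set of squares of $\Delta_{i-1}$ not covered by $M$. If $M=M_i(\D)$, these are the initial squares of $\D$ on $\Delta_i$ and its final squares on $\Delta_{i-1}$. Let $g_i(A)$ be the number of matchings $M$ of $S_i$ with $\init(M)=A$, and $g'_i(B)$ the number with $\fin(M)=B$.

\begin{lemma}\label{lem:g}
Let $A\subseteq\Delta_i$. If $S_i$ is left and $A=\emptyset$, then $g_i(A)=0$. Otherwise
\[ g_i(A)=\prod_C\left(1+\frac{\ell(C)}{2}\right)>0, \]
where $C$ ranges over the components of $S_i-A$ of even length. The same holds for $g'_i$ and subsets of $\Delta_{i-1}$, with ``right'' in place of ``left.''
\end{lemma}

\begin{proof}
In each component $C$ we must choose a matching that covers $C\cap\Delta_i$. This is impossible if $C$ is an entire left snake. In every other case $C$ has an end in $\Delta_{i-1}$, since the neighbors of $A$ lie there. If $\ell(C)$ is odd, we must take the unique perfect matching. If $\ell(C)=2m$, then $C$ has $m+1$ squares in $\Delta_{i-1}$. Any one of them can be left uncovered, and this choice determines the matching. The argument for $g'_i$ is symmetric.
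\end{proof}

The \emph{interval} of a strip with contents $u,\dots,v-1$ is $(u,v)$, so the strip has $v-u$ squares. An \emph{interval system} of $\lm$ is a finite multiset $\I$ of pairs of integers $(u,v)$, $u<v$, such that for each $i$ exactly $\delta_i$ members satisfy $u\le i<v$. Clearly every $\I(\D)$ is an interval system. Given $\I$, let $a_i$, $b_i$, and $c_i$ count its members with $u=i$, with $v=i$, and with $u<i<v$, respectively. Then
\begin{equation}\label{eq:abc}
a_i+c_i=\delta_i,\qquad b_i+c_i=\delta_{i-1}.
\end{equation}
In particular $a_i-b_i$ depends only on the shape (compare \cite[\S3]{cy}). Call $k_i=\min(a_i,b_i)$ the \emph{excess} at $i$. Since $a_i=k_i+1$ on left snakes and $a_i=k_i$ elsewhere, we have $\#\I=r+\sum k_i$.

The systems with $r$ members thus pair each left snake with a later right snake. They are Stanley's \emph{interval sets}, and by \cite[Thm.~4.4]{rank} their number is
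\begin{equation}\label{eq:is}
\is(\lm)=\prod_{S_i\ \mathrm{left}}\delta_i=\prod_{S_i\ \mathrm{right}}\delta_{i-1}.
\end{equation}

Now regard the members of $\I$ as distinguishable, and let $\I_i$ be the set of those with $u\le i<v$. Say that two bijections $\pi_{i-1}:\I_{i-1}\to\Delta_{i-1}$ and $\pi_i:\I_i\to\Delta_i$ \emph{induce} the matching $M$ of $S_i$ if
\[ M=\bigl\{\{\pi_{i-1}(J),\pi_i(J)\}\,:\,J\in\I_{i-1}\cap\I_i\bigr\}. \]
A \emph{placement} of $\I$ is a sequence of bijections $\pi_i:\I_i\to\Delta_i$ in which every two consecutive terms induce a matching. For a member $J=(u,v)$, the squares $\pi_u(J),\dots,\pi_{v-1}(J)$ then form a border strip with interval $J$. Hence a placement yields a decomposition $\D$ with $\I(\D)=\I$, and each such $\D$ comes from exactly
\[ \aut(\I)=\prod_{u<v}m_{uv}! \]
placements. If $\bsd(\I)$ denotes the number of such $\D$, then the number of placements is $\pl(\I)=\aut(\I)\bsd(\I)$.

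\begin{lemma}\label{lem:step}
Let $\I$ be an interval system and $M$ a matching of $S_i$.
\begin{enumerate}
\item[(a)] If $\#M=c_i$, then exactly $a_i!\,b_i!\,c_i!$ pairs $(\pi_{i-1},\pi_i)$ induce $M$.
\item[(b)] Fix $\pi_i$, and let $A$ be the image of the members with $u=i$. The number of $\pi_{i-1}$ for which the pair induces $M$ is $b_i!$ if $\init(M)=A$, and $0$ otherwise.
\item[(c)] Fix $\pi_{i-1}$, and let $B$ be the image of the members with $v=i$. The number of $\pi_i$ for which the pair induces $M$ is $a_i!$ if $\fin(M)=B$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair inducing $M$ amounts to three bijections: from the members with $u<i<v$ to the links of $M$, from those with $u=i$ to $\init(M)$, and from those with $v=i$ to $\fin(M)$. With (\ref{eq:abc}) this gives (a). In (b) the condition $\init(M)=A$ is clearly necessary. When it holds we have $\#M=c_i$, the map $\pi_i$ determines the first two bijections, and the third is arbitrary. Part (c) is symmetric.
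\end{proof}

\section{Arbitrary border strip decompositions of $\lm$.}\label{sec:main}

Stanley's families are obtained by fixing a maximum matching of each right snake. In a minimal decomposition no strip has $u=i$ when $S_i$ is right, so this prescribes the matching for the only set of initial squares that can occur there. We shall make one such prescription for every set of initial squares.

An \emph{initial rule} on $S_i$ is a set of matchings of $S_i$ that contains, for each $A$ with $g_i(A)>0$, exactly one $M$ with $\init(M)=A$. A \emph{final rule} is defined in the same way using $g'_i$ and $\fin$. The choices for different $A$ are unrelated, so every matching belongs to some rule of each kind. We come to our main result.

\begin{theorem}\label{thm:main}
Fix an integer $j$, a matching $M$ of $S_j$, an initial rule on each $S_i$ with $i<j$, and a final rule on each $S_i$ with $i>j$. Let $Q$ be the set of all border strip decompositions $\D$ of $\lm$ such that $M_j(\D)=M$ and $M_i(\D)$ belongs to the chosen rule for all $i\ne j$. Then for every interval system $\I$ with $c_j=\#M$,
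\[ \#\{\D\in Q\,:\,\I(\D)=\I\}=\frac{c_j!}{\aut(\I)}\prod_{i\le j}b_i!\prod_{i\ge j}a_i!. \]
In particular, this number does not depend on the rules or on which $c_j$ links make up $M$.
\end{theorem}

\begin{proof}
We count the placements of $\I$ whose decomposition lies in $Q$. By Lemma~\ref{lem:step}(a) there are $a_j!\,b_j!\,c_j!$ choices for $(\pi_{j-1},\pi_j)$.

Next take $i=j-1,j-2,\dots$ in turn. At step $i$ the map $\pi_i$ is known, and hence so is the set $A$ of Lemma~\ref{lem:step}(b). If $S_i$ is left then $\#A=a_i=b_i+1>0$. So $g_i(A)>0$ in all cases, by Lemma~\ref{lem:g}, and the rule on $S_i$ contains exactly one matching whose set of initial squares is $A$. By Lemma~\ref{lem:step}(b) there are $b_i!$ choices for $\pi_{i-1}$, whatever the earlier choices were.

In the same way Lemma~\ref{lem:step}(c) gives $a_i!$ choices for $\pi_i$ when $i=j+1,j+2,\dots$. Only finitely many steps involve a nonempty snake. Multiply these numbers and divide by $\aut(\I)$.
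\end{proof}

Taking $j$ beyond the last nonempty snake gives the following.

\begin{corollary}\label{cor:rows}
Fix an initial rule on every snake, and let $Q$ be the set of decompositions all of whose matchings belong to these rules. Then every interval system $\I$ equals $\I(\D)$ for exactly $\prod_i b_i!/\aut(\I)$ decompositions $\D\in Q$.
\end{corollary}

Let us see how this contains \cite[Thm.~4.10]{rank}. A decomposition is minimal when all its matchings are maximum. A maximum matching $M$ of a left or balanced snake is determined by $\init(M)$, so it lies in every initial rule. An initial rule on a right snake contains exactly one maximum matching, the one with $\init(M)=\emptyset$, and this may be chosen freely. Thus the minimal members of $Q$ are the minimal decompositions with prescribed right links, and the corollary says that they realize each interval set once. These are the rows of Stanley's Latin square, and final rules give the columns.

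For a decomposition $\D$ put
\[ g(\D)=\prod_i g_i\bigl(\init(M_i(\D))\bigr). \]
By Lemma~\ref{lem:match} this is the number of decompositions with the same initial squares as $\D$, and Lemma~\ref{lem:g} evaluates it.

\begin{corollary}\label{cor:mass}
Equation (\ref{eq:mass}) holds for every interval system $\I$ of $\lm$.
\end{corollary}

\begin{proof}
Choose the rules in Corollary~\ref{cor:rows} independently and uniformly at random. A given $\D$ lies in $Q$ with probability $1/g(\D)$. Now take expectations.
\end{proof}

If $\I$ is an interval set, then $g(\D)=\is(\lm)$ by (\ref{eq:is}), and the right-hand side of (\ref{eq:mass}) is $1$. We recover $\bsd(\I)=\is(\lm)$ \cite[Thm.~4.8]{rank}, and with it the perfect square. For a nonminimal example take $\lambda=(4,4)$ and $\mu=\emptyset$. The system $\{(-1,4),(0,1),(1,2),(2,3)\}$ comes from four decompositions, and $\{(-1,2),(0,1),(1,3),(2,4)\}$ from five. In these two cases (\ref{eq:mass}) reads
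\[ \tfrac12+\tfrac14+\tfrac18+\tfrac18=1,\qquad \tfrac14+\tfrac14+\tfrac14+\tfrac18+\tfrac18=1. \]

\textsc{Note.} Decompositions into strips of one common size have been much studied; see for instance \cite{aj,bck,sh}. The closest argument to ours that we know is that of Blackburn, Chen, and Kargin \cite{bck}. They bound the number of such decompositions of an arbitrary region by building them one diagonal at a time, and Lemma~\ref{lem:g} is essentially their Lemma~2. For strips of equal size the right-hand side of (\ref{eq:mass}) is $1$, and this case is implicit in their proof.

Stanley states his theorem in terms of the \emph{type} of $\D$, the partition formed by the sizes of its strips. To obtain the corresponding general statement, set
\[ x_{\D}=\prod_{B\in\D}x_{\#B},\qquad P_n=\sum_{\alpha}x_{\alpha_1}x_{\alpha_2}\cdots,\qquad w(\D)=\prod_{S_i\ \mathrm{left}}a_i, \]
where $\alpha$ ranges over the compositions of $n$ and the $a_i$ are those of $\I(\D)$.

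\begin{corollary}\label{cor:type}
For any $Q$ as in Corollary~\ref{cor:rows},
\[ \sum_{\D\in Q}w(\D)\,x_{\D}=\sum_{\D}\frac{w(\D)}{g(\D)}\,x_{\D}=\sum_{\mathcal J}\ \prod_{(u,v)\in\mathcal J}P_{v-u}, \]
where the middle sum is over all border strip decompositions of $\lm$, and $\mathcal J$ ranges over its interval sets.
\end{corollary}

\begin{proof}
The last sum enumerates \emph{subdivided interval sets}, i.e., interval sets together with a chain $u=y_0<y_1<\dots<y_t=v$ for each member $(u,v)$. The steps $(y_{s-1},y_s)$ of all the chains form an interval system.

Conversely, take a system $\I$ with distinguishable members. At each $i$ form $k_i$ disjoint couples, each consisting of a member with $v=i$ and a member with $u=i$. Since $|a_i-b_i|\le1$, this can be done in $\max(a_i,b_i)!$ ways. The couples join the members into $r$ chains, one starting at each left snake and one ending at each right snake. Every subdivided interval set with system $\I$ is obtained $\aut(\I)$ times, so their number is
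\begin{equation}\label{eq:sub}
\frac{\prod_i\max(a_i,b_i)!}{\aut(\I)}=\frac{\prod_i b_i!}{\aut(\I)}\prod_{S_i\ \mathrm{left}}a_i.
\end{equation}
Compare this with Corollaries~\ref{cor:rows} and~\ref{cor:mass}.
\end{proof}

For instance, if $\lm=(2,2)$ then all three sums equal $P_1P_3+P_2^2=x_1x_3+x_2^2+4x_1^2x_2+2x_1^4$. In general the terms with $r$ factors give \cite[Cor.~4.9 and Thm.~4.10]{rank}.

\section{Equidistribution without weights.}\label{sec:unw}

A \emph{border strip tableau} of shape $\lm$ is a chain of partitions from $\mu$ to $\lambda$ whose successive differences are border strips. Let $\bst(\I)$ be the number of those whose strips have interval system $\I$. For an interval set, Stanley showed that $\bsd(\I)=\is(\lm)$ and $\bst(\I)=r!$. This is the case $k=0$ of the next result.

\begin{theorem}\label{thm:one}
Let $\I$ be an interval system with $r+k$ members such that $k_i=0$ for all $i\neq j$. Put $d=\max(\delta_{j-1},\delta_j)$. Then
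\[ \bsd(\I)=\binom{a_j+b_j}{k}^{-1}\frac{(d+k)!}{d!}\,\is(\lm),\qquad
\bst(\I)=\binom{a_j+b_j}{k}^{-1}(r+k)!. \]
\end{theorem}

\begin{proof}
A repeated member $(u,v)$ would force $k_u>0$ and $k_v>0$, so $\aut(\I)=1$. Write $a,b,c$ for $a_j,b_j,c_j$, so that $k=\min(a,b)$ and $a+b+c=d+k$. The path $S_j$ has $a+b+2c$ squares, and hence $\binom{a+b+c}{c}$ matchings with $c$ links. By Lemma~\ref{lem:step}(a) the number of choices for $(\pi_{j-1},\pi_j)$ is
\[ a!\,b!\,c!\binom{a+b+c}{c}=\binom{a+b}{k}^{-1}(d+k)!. \]
Extend the placement outward. By Lemmas~\ref{lem:g} and~\ref{lem:step}, a snake $S_i$ of excess $0$ contributes a factor $\delta_{i-1}$ if it is right and $i<j$, a factor $\delta_i$ if it is left and $i>j$, and a factor $1$ otherwise.

Now view $(\delta_i)$ as a walk starting at $0$, with $i$th step from $\delta_{i-1}$ to $\delta_i$. The number of steps $h-1\to h$ with $i\le j$ exceeds the number of steps $h\to h-1$ with $i<j$ by $1$ if $1\le h\le d$, and by $0$ if $h>d$. Hence
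\[ \prod_{i\le j,\ S_i\ \mathrm{left}}\delta_i=d!\prod_{i<j,\ S_i\ \mathrm{right}}\delta_{i-1}. \]
By (\ref{eq:is}) the factors above have product $\is(\lm)/d!$, which proves the first formula.

For the second, encode a partition $\kappa$ by the set $X(\kappa)=\{\kappa_t-t+1:t\ge1\}$. A border strip with interval $(u,v)$ can be removed from $\kappa$ if and only if $v\in X(\kappa)$ and $u\notin X(\kappa)$. The strip is then unique, and its removal vacates $v$ and fills $u$ \cite[Exer.~7.59]{ec2}. Applying this to any one tableau and using (\ref{eq:abc}), we see that $X(\mu)-X(\lambda)$ indexes the left snakes and $X(\lambda)-X(\mu)$ the right snakes.

Thus $\bst(\I)$ counts the orderings of $\I$ in which each $i$ is alternately vacated and filled, being vacated first exactly when $i\in X(\lambda)$. For $i\ne j$ this is automatic. At $j$ it singles out one of the $\binom{a+b}{k}$ words consisting of $a$ fillings and $b$ vacatings, and all these words arise from equally many orderings.
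\end{proof}

\begin{corollary}
Let $N=|\lm|$, and let $T_1,\dots,T_r$ be the left snakes. The number of border strip tableaux of shape $\lm$ with $r+1$ strips is
\[ (r+1)!\,\is(\lm)\left(\frac{N-r}{2}-\frac13\sum_{t=1}^r\ell(T_t)\right). \]
\end{corollary}

\begin{proof}
There are $N-r$ ways to cut one member of a given interval set at an interior point $j$. If $S_j$ is unbalanced, then $c_j=\ell(S_j)/2$ of these cuts are at $j$. The left and right snakes have the same multiset of lengths, so $\sum\ell(T_t)$ cuts are at unbalanced snakes. By (\ref{eq:sub}) and Theorem~\ref{thm:one}, a system with $r+1$ members and excess at $j$ arises once and has $(r+1)!/2$ tableaux if $S_j$ is balanced. Otherwise it arises twice and has $(r+1)!/3$ tableaux. So each cut contributes $(r+1)!/2$ or $(r+1)!/6$, respectively.
\end{proof}

Say that $\lm$ is \emph{uniform in size $n$} if, for interval systems with $n$ members, the number $\pl(\I)=\aut(\I)\bsd(\I)$ depends only on the sequence $(a_i)$. In other words, it depends on the endpoints of the intervals but not on how they are paired. Corollary~\ref{cor:mass} says that the weighted count always has this property.

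\begin{theorem}\label{thm:dich}
Every skew shape of rank $r$ is uniform in sizes $r$ and $r+1$. If $\delta_{i-1}+\delta_i+\delta_{i+1}\le5$ for all $i$, then it is uniform in every size. Otherwise it is not uniform in size $r+2$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:one}. The inequalities hold if and only if all $\delta_i\le2$ and no three consecutive $\delta_i$ equal $2$. Assume this. In a snake with at most three squares, each square of one diagonal is adjacent to each square of the other, so the snake imposes no condition on a placement. The other snakes have four squares, and no two of them share a diagonal. Hence $\pl(\I)$ is the product of $a_i!\,b_i!\,c_i!\binom{4-c_i}{c_i}$ over these snakes and of $\delta_i!$ over the remaining diagonals. This depends only on $(a_i)$.

Now suppose that some inequality fails, and let $d=\max\delta_i\ge 2$. If $d=2$, choose $j$ with $\delta_{j-1}=\delta_j=\delta_{j+1}=2$, and put $j'=j+1$. If $d\ge3$, choose a maximal run $\delta_j=\dots=\delta_{j'-1}=d$, so that $S_j$ is left and $S_{j'}$ is right. Consider the systems with excess $1$ at $j$ and at $j'$, and $0$ elsewhere. They all have $r+2$ members and the same $(a_i)$.

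Let $U$ be the set of members with $u=j$, and $V$ the set with $v=j'$. These are subsets of $\I_j=\I_{j'-1}$, of size $1$ if $d=2$ and of size $2$ if $d\ge3$. A system can be built from left to right by closing, at each $i$, any $b_i$ of the $\delta_{i-1}$ open intervals and opening $a_i$ new ones. Hence both $U=V$ and $U\ne V$ occur.

Number the squares of each of $\Delta_j,\dots,\Delta_{j'-1}$ by $1,\dots,d$ from the top. The snakes strictly between $S_j$ and $S_{j'}$ carry their perfect matchings, which preserve this numbering. So $\pi_j,\dots,\pi_{j'-1}$ are given by a single bijection $\pi:\I_j\to\{1,\dots,d\}$. Extending outward as in the proof of Theorem~\ref{thm:one}, we get
\[ \pl(\I)=K\sum_\pi g_j(\pi U)\,g'_{j'}(\pi V), \]
where $K>0$ depends only on $(a_i)$.

If $d=2$, then by Lemma~\ref{lem:g} each of $g_j$ and $g'_{j'}$ takes the values $1$ and $2$ on the two singletons. The sums for $U=V$ and $U\ne V$ are therefore $4$ and $5$ in some order.

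If $d\ge3$, then on two-element sets both functions equal $F(\{p,q\})=|p-q|$. Since $\sum_\pi F(\pi U)^2$ does not depend on $U$, the sum for $U=V$ exceeds the sum for $U\neq V$ by
\[ \frac12\sum_\pi\bigl(F(\pi U)-F(\pi V)\bigr)^2. \]
This is positive, as we see by taking $\pi U=\{1,d\}$.
\end{proof}

\section{Divisibility of the characters of $\mathfrak S_n$.}

Recall that $\chi^{\lm}(\nu)=\langle s_{\lm},p_\nu\rangle$. By \cite[Prop.~2.2]{rank}, exactly $r=\rk(\lm)$ rows of the Jacobi--Trudi matrix of $\lm$ contain no entry $h_0=1$. Expanding the determinant gives
\begin{equation}\label{eq:jt}
s_{\lm}\in\sum_{\ell(\alpha)\ge r}\mathbb Z\,h_\alpha.
\end{equation}
In particular $\chi^{\lm}(\nu)=0$ if $\ell(\nu)<r$. Let $m_i=m_i(\nu)$ be the number of parts of $\nu$ equal to $i$, and define
\[ f(\nu)=m_1!\,m_2!\cdots,\qquad \tau_e=\prod_{p\ \mathrm{prime}}p^{\lfloor e/(p-1)\rfloor}. \]
The numbers $\tau_0,\tau_1,\ldots=1,2,12,24,720,\dots$ are familiar as the denominators of the Todd polynomials.

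\begin{theorem}\label{thm:div}
Let $r\ge1$ and $e\ge0$.
\begin{enumerate}
\item[(a)] If $\rk(\lm)=r$ and $\nu\vdash|\lm|$ has $r+e$ parts, then $\chi^{\lm}(\nu)$ is divisible by
\begin{equation}\label{eq:div}
\frac{f(\nu)}{\gcd(f(\nu),\tau_e)}.
\end{equation}
\item[(b)] Let $n_1,\dots,n_k$ be positive integers with sum $r+e$. There is a partition $\nu$ with nonzero multiplicities $n_1,\dots,n_k$ for which (\ref{eq:div}) is the greatest common divisor of the numbers $\chi^\lambda(\nu)$, where $\lambda$ ranges over the ordinary partitions of $|\nu|$ of rank $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{eq:jt}) it is enough to treat $\langle h_\alpha,p_\nu\rangle$ with $\ell(\alpha)\ge r$. This is the coefficient of $x^\alpha$ in $\prod_i(x_1^i+x_2^i+\cdots)^{m_i}$, so
\begin{equation}\label{eq:hp}
\langle h_\alpha,p_\nu\rangle=\sum_{(t_{ij})}\frac{f(\nu)}{\prod_{i,j}t_{ij}!},
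\end{equation}
summed over the arrays of nonnegative integers, with $1\le j\le\ell(\alpha)$, such that $\sum_jt_{ij}=m_i$ and $\sum_i i\,t_{ij}=\alpha_j$. The denominator divides $f(\nu)$. The column sums $t_j=\sum_it_{ij}$ are positive and add up to $r+e$. Writing $v_p$ for the $p$-adic valuation, we get from Legendre's formula
\[ v_p\Bigl(\prod_{i,j}t_{ij}!\Bigr)\le\sum_jv_p(t_j!)\le\sum_j\frac{t_j-1}{p-1}\le\frac{e}{p-1}. \]
So the denominator divides $\gcd(f(\nu),\tau_e)$, and (\ref{eq:div}) divides every term of (\ref{eq:hp}).

(b) Put $q=r+e+1$. Let $\rho$ have $n_i$ parts equal to $q^{i-1}$ for $1\le i\le k$, and let $\nu=r\rho$ be obtained by multiplying each part by $r$. If $\alpha\vdash|\rho|$ has exactly $r$ parts, then $r\alpha$ has rank $r$. We claim that
\begin{equation}\label{eq:stretch}
\chi^{r\alpha}(\nu)=\langle h_\alpha,p_\rho\rangle.
\end{equation}
Let $\varepsilon=(r-1,\dots,1,0)$. By Frobenius's formula \cite[\S7.17]{ec2}, the left-hand side is the coefficient of $x^{r\alpha+\varepsilon}$ in
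\[ p_\rho(x_1^r,\dots,x_r^r)\sum_{\sigma\in\mathfrak S_r}\mathrm{sgn}(\sigma)\,x^{\sigma(\varepsilon)}. \]
The entries of $\varepsilon$ are distinct modulo $r$, so only $\sigma=1$ contributes. This proves (\ref{eq:stretch}).

Fix a prime $p$, and let $\beta=v_p(\gcd(f(\nu),\tau_e))$. By (a) it suffices to find an $\alpha$ for which (\ref{eq:stretch}) has valuation $v_p(f(\nu))-\beta$. Start with the $r+e$ parts of $\rho$ in singleton blocks. A \emph{move} merges $p$ blocks of equal cardinality, all of whose parts have the same value. Cardinalities remain powers of $p$, and $v_p((p^{s+1})!)-p\,v_p((p^s)!)=1$. So each move raises $\sum_B v_p((\#B)!)$, summed over the blocks, by exactly $1$. When no move is available, the cardinalities give the base $p$ expansions of the $n_i$, and this sum equals $v_p(f(\nu))\ge\beta$.

We can therefore make exactly $\beta$ moves, after which $r+e-\beta(p-1)\ge r$ blocks remain. Distribute them into $r$ nonempty groups, and let $\alpha_1\ge\dots\ge\alpha_r$ be the sums of the parts in the groups. The sum (\ref{eq:hp}) for $\langle h_\alpha,p_\rho\rangle$ has only one term, because the entries of column $j$ are less than $q$ and so must be the base $q$ digits of $\alpha_j$. The denominator of this term is divisible by $\prod_B(\#B)!$, hence by $p^\beta$. By the proof of (a) it is not divisible by $p^{\beta+1}$.
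\end{proof}

The case $e=0$ of (a) is \cite[Cor.~5.3]{rank}. For an example with $e=2$, if $\lm$ has rank $10$ and $\nu$ consists of $12$ equal parts, then $\chi^{\lm}(\nu)$ is divisible by $11!$. If $\sigma_p(m)$ is the sum of the base $p$ digits of $m$, then (a) can be restated as
\[ v_p\bigl(\chi^{\lm}(\nu)\bigr)\ge\frac{\rk(\lm)-\sum_i\sigma_p(m_i(\nu))}{p-1} \]
for all $\nu$ and all primes $p$. A different criterion for divisibility by prime powers, in terms of cores rather than rank, is due to Peluse and Soundararajan \cite[Thm.~2.2]{ps}.

\section{Truncated Schur functions.}

Set $\deg p_i=1$, and let $[F]_d$ be the sum of the terms of degree at most $d$ in the power sum expansion of $F$. Thus $[s_\lambda]_d$ records the values of $\chi^\lambda$ on permutations with at most $d$ cycles. If $\lambda$ has rank $r$, then $[s_\lambda]_{r-1}=0$, and
\[ \hat s_\lambda=[s_\lambda]_r,\qquad \hat s^{\,2}_\lambda=[s_\lambda]_{r+1} \]
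are the \emph{bottom} and \emph{2-bottom Schur functions} of \cite[\S5]{rank} and \cite[\S6]{cs}. In this section $\lambda$ and $\kappa$ are partitions of a fixed integer $n\ge1$.

\begin{theorem}\label{thm:trunc}
Let $r,d\ge1$. The functions $[s_\kappa]_d$ with $\rk(\kappa)\ge r$ and $\ell(\kappa)\le d$ form a basis of the abelian group generated by all $[s_\lambda]_d$ with $\rk(\lambda)\ge r$.
\end{theorem}

\begin{proof}
Each $h_\alpha$ involves only power sums $p_\nu$ with $\ell(\nu)\ge\ell(\alpha)$. Comparing dimensions, we see that the kernel of $F\mapsto[F]_d$ is spanned by the $h_\alpha$ with $\ell(\alpha)>d$. By the Jacobi--Trudi identity, the $s_\kappa$ with $\ell(\kappa)\le d$ lie in the span of the $h_\alpha$ with $\ell(\alpha)\le d$. Hence their truncations are linearly independent.

Now let $\rk(\lambda)\ge r$ and $\ell=\ell(\lambda)>d$. Put $\eta=(\lambda_1,\dots,\lambda_r)$, a partition of rank $r$, and
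\[ F=s_\eta\,h_{\lambda_{r+1}}\cdots h_{\lambda_\ell}. \]
Every term of $F$ has degree at least $r+(\ell-r)>d$, so $[F]_d=0$. By Pieri's rule, $F$ and $h_\lambda-F$ are Schur positive, $s_\lambda$ occurs in $F$, and every $s_\kappa$ occurring in $F$ has $\kappa\supseteq\eta$. Moreover $h_\lambda$ is $s_\lambda$ plus Schur functions indexed by partitions that strictly dominate $\lambda$. It follows that $[s_\lambda]_d$ is an integer combination of functions $[s_\kappa]_d$ such that $\rk(\kappa)\ge r$ and $\kappa$ strictly dominates $\lambda$. Descending induction on dominance order completes the proof.
\end{proof}

The case $d=r$ is the basis theorem of Clifford and Stanley \cite[\S4]{cs}. From the case $d=r+1$ we obtain the following statement, which they conjectured in \cite[\S6]{cs}.

\begin{corollary}\label{cor:cs}
The functions $\hat s^{\,2}_\lambda$ with $\ell(\lambda)\le\rk(\lambda)+1$ form a basis of the $\mathbb Q$-span of all 2-bottom Schur functions.
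\end{corollary}

\begin{proof}
Let $V_r$ be the span of the $\hat s^{\,2}_\lambda$ with $\rk(\lambda)\ge r$, and $W_r$ the span of those that also satisfy $\ell(\lambda)\le\rk(\lambda)+1$. Both are zero for large $r$. Assume $V_{r+1}=W_{r+1}$, and let $\lambda$ have rank $r$. By Theorem~\ref{thm:trunc}, $\hat s^{\,2}_\lambda$ is a combination of functions $[s_\kappa]_{r+1}$ with $r\le\rk(\kappa)\le\ell(\kappa)\le r+1$. If $\rk(\kappa)=r$, then $[s_\kappa]_{r+1}=\hat s^{\,2}_\kappa\in W_r$. If $\rk(\kappa)=r+1$, then the identity $\chi^{\kappa'}(\nu)=(-1)^{n-\ell(\nu)}\chi^\kappa(\nu)$ gives
\[ [s_\kappa]_{r+1}=\tfrac12\left(\hat s^{\,2}_\kappa+(-1)^{n-r-1}\hat s^{\,2}_{\kappa'}\right)\in V_{r+1}=W_{r+1}. \]
Hence $V_r=W_r$, and by descending induction $V_1=W_1$.

Finally, suppose that there is a nontrivial linear relation among the proposed basis elements. Let $r$ be the least rank that occurs in it, and truncate the relation at degree $r+1$. The terms of rank $r$ are unchanged. By Theorem~\ref{thm:trunc}, the other terms become combinations of functions $[s_\kappa]_{r+1}$ with $\rk(\kappa)=\ell(\kappa)=r+1$. We obtain a nontrivial relation among the $[s_\kappa]_{r+1}$ with $\ell(\kappa)\le r+1$, contrary to Theorem~\ref{thm:trunc}.
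\end{proof}

\end{document}
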